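\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Identifiability of infinite multivariate Gaussian mixtures:\\ the dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mixtures of $d$-variate Gaussian distributions whose means and covariance matrices both vary along an $m$-dimensional analytic manifold. Identifiability of the mixing measure is known to fail for $m>d$, and for $m=d=1$ it depends delicately on the geometry of the support. We prove that below this critical dimension identifiability is the rule. If $m<d$, then for almost every covariance map and every mean map, all compactly supported mixing measures on the manifold are identifiable. If $m\le d-2$, the manifold is compact and connected, and the mixing density is positive and continuous, then for almost every covariance map the mixture also determines the two maps, up to reparametrization, among all connected analytic models of dimension at most $m$. The proofs rest on a local uniqueness theorem at exposed points of the support. It also gives an explicit criterion: identifiability holds whenever $y\mapsto\Sigma(y)a$ is an embedding for a single vector $a$.

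\medskip
\noindent{\bf Keywords.} identifiability, multivariate Gaussian mixtures, latent dimension, exposed points, transversality, generative models

\medskip
\noindent{\bf Subject Classification.} 62E10, 62H30, 44A12
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices, and let $\phi(x;\mu,\Sigma)$ be the Gaussian density on $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$. Let $Y$ be a real-analytic submanifold of some $\R^n$, without boundary and of dimension $m\ge1$. We call a real-analytic map
$$
\theta=(\mu,\Sigma):Y\to\R^d\times\Sym_d
$$
a \emph{decoder}. Let $K\subset Y$ be a compact set on which $\Sigma$ is positive definite. A probability measure $\rho\in\mathcal P(K)$ gives the mixture density
$$
p_{\theta,\rho}(x)=\int_K\phi\bigl(x;\mu(y),\Sigma(y)\bigr)\,\rho(dy),\qquad x\in\R^d,
$$
with mixing measure $\theta_\#\rho$. We say that $\theta$ is \emph{identifiable on $K$} if $\rho\mapsto p_{\theta,\rho}$ is injective on $\mathcal P(K)$. This means that $\theta$ is injective on $K$ and that the mixing measures supported in $S=\theta(K)$ are determined by their mixtures.

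We ask two questions. How large can the latent dimension $m$ be if $\theta$ is to be identifiable? And when does the mixture determine $\theta$ itself?

\bigskip
\noindent{\bf Motivation.}
Finite Gaussian mixtures are identifiable in every dimension \cite{Tei63,YS}, while unrestricted ones are not \cite{Tei60}. Between these extremes lie the mixtures over a curve or a surface of parameters. They include the continuous mixtures of Bruni and Koch \cite{BK}, and variational autoencoders with compact latent space and learned noise level \cite{KW}. If all components share one covariance matrix, the problem is one of deconvolution; see \cite{BLRH} for the case where that matrix is unknown. Once the covariance depends on $y$, there is no fixed kernel to divide out.

Bruni and Koch asserted that such mixtures are identifiable, even with unknown mean and variance functions, in one and in several dimensions. Nguyen and Nguyen \cite{NN} recently disproved this: for $d=1$, three parallel segments carry distinct mixing measures with the same mixture, and so does a smooth curve containing them. They described all cancellations for $d=1$ through the exit law of a space--time Brownian motion, and showed that small changes of a curve can reverse the answer. Their method uses the single heat equation satisfied by the univariate kernel. For $d\ge2$ the kernel satisfies an overdetermined system, and covariance matrices are not totally ordered, so there is no distinguished time variable.

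The general result available for $d\ge2$ is negative. Le, Bariletto, Rinaldo and Ho \cite{LBRH} showed that a differential equation in the parameter destroys identifiability, and their dimension count produces such an equation whenever $m>d$. Apart from the claim in \cite{BK}, we know of no general positive result for curved multivariate supports with varying covariance.

\subsection{Our approach and main results}

Multiplying a mixture density by $e^{\lambda a\cdot x}$ reweights its components and moves the mean of each from $\mu$ to $\mu+\lambda\Sigma a$. For large $\lambda$, differences of covariance become differences of location, and the components that maximize $a^\top\Sigma a$ dominate. We show that no cancellation can involve a unique maximizer at which $y\mapsto\Sigma(y)a$ is an immersion (Theorem \ref{thm:local}). The remaining work is to find a suitable $a$.

\medskip
\noindent{\bf An explicit criterion.}
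Whatever the mean map is, Theorem \ref{thm:embed} gives
$$
y\mapsto\Sigma(y)a\ \text{ embeds $K$ for some }a\in\R^d\quad\Longrightarrow\quad\theta\text{ is identifiable on }K .
$$
For diagonal covariances it is enough that the vector of variances be an embedding.

\medskip
\noindent{\bf The dimension threshold.}
For $2m\ge d$, a map from an $m$-manifold to $\R^d$ can have double points that no perturbation removes, so this criterion does not reach all $m<d$. Our main result, Theorem \ref{thm:generic}, does. Perturb any analytic covariance map by a matrix polynomial of degree at most three. Then
$$
m<d\quad\Longrightarrow\quad\text{almost every perturbation is identifiable, for all $\mu$ and all $K$.}
$$
Identifiable supports of dimension $d$ exist, and there are none of larger dimension. The curves studied in \cite{NN} thus lie exactly at the critical dimension. For curves in any dimension $d\ge2$, counterexamples to identifiability are exceptional.

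\medskip
\noindent{\bf Unknown decoders.}
Let $m\le d-2$, let $Y$ be compact and connected, and let $\rho$ have a positive continuous density. For almost every covariance map, Theorem \ref{thm:unknown} shows that
$$
p_{\theta',\rho'}=p_{\theta,\rho}\quad\Longrightarrow\quad\theta'=\theta\circ\gamma\ \text{ and }\ \gamma_\#\rho'=\rho\ \text{ for an analytic map }\gamma .
$$
The competitor $\theta'$ is \emph{any} decoder on \emph{any} connected manifold of dimension at most $m$, and $\rho'$ is any compactly supported law. This is a valid multivariate form of the statement sought by Bruni and Koch. It fails as soon as competitors of dimension $m+1$ are allowed.

\medskip
Two borderline cases are not settled here: generic identifiability for $m=d\ge2$, and recovery of the decoder for $m=d-1$.

\subsection{Connections to other fields}

\noindent{\bf Generative models.}
Identifiability theorems for variational autoencoders such as \cite{KKMH,KRRA} take the noise to be additive with a fixed law, and begin by removing it. Theorem \ref{thm:unknown} separates signal from noise when the noise covariance is an unknown function of the latent variable.

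\medskip
\noindent{\bf Integral geometry.}
For $\mu=0$, a cancellation is a measure annihilated by a generalized Radon transform over the level sets of $a^\top\Sigma(y)a$. In that case Theorem \ref{thm:local} is close to the analytic support theorems of Boman and Quinto \cite{BQ} and of Mazzucchelli, Salo and Tzou \cite{MST}, and its hypothesis plays the role of their Bolker condition. The idea of working at an extreme point of the support comes from that literature. A varying mean destroys the homogeneity of the phase, so we give a direct proof. It iterates Cauchy estimates in the manner of analytic microlocal analysis \cite{Sj}.

\medskip
\noindent{\bf Polynomial approximation.}
By duality, identifiability is a statement about uniform approximation on $K$ by solutions of the heat system. Theorem \ref{thm:generic} resembles the generic polynomial convexity of totally real submanifolds of $\C^d$ of dimension less than $d$ \cite{LW}, although our test functions do not form an algebra. The use of polynomial perturbations to define ``almost every map'' follows \cite{SYC}.

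\bigskip
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:suff} proves the local theorem and the explicit criterion, Section \ref{sec:threshold} the dimension threshold, and Section \ref{sec:unknown} the result on unknown decoders. Appendix \ref{app} contains the proofs of some auxiliary statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Null measures and exposed points}

For $z\in\C^d$ put
$$
q_y(z)=z\cdot\mu(y)+\tfrac12z^\top\Sigma(y)z .
$$
The moment generating function of $p_{\theta,\rho}$ is the entire function $\int e^{q_y(z)}\rho(dy)$. A compactly supported finite signed measure $\nu$ on $Y$ is \emph{null} if
\begin{equation}\label{eq:null}
\int e^{q_y(z)}\,\nu(dy)=0\qquad\text{for all }z\in\C^d .
\end{equation}
A null measure has total mass zero, so its positive and negative parts have the same mass. Hence $\theta$ is identifiable on $K$ if and only if $K$ carries no nonzero null measure. By the Hahn--Banach theorem, this holds if and only if the functions $y\mapsto e^{q_y(z)}$, $z\in\R^d$, span a dense subspace of $C(K)$. Condition \eqref{eq:null} makes sense whether or not $\Sigma$ is positive definite.

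We write $d\Sigma_y(\xi)\in\Sym_d$ for the derivative of $\Sigma$ along $\xi\in T_yY$. The differential of $a^\top\Sigma a$ at $y$ is denoted by
$$
Q_y(a)=a^\top d\Sigma_y(\cdot)\,a\in T_y^*Y .
$$

\begin{deff}
Let $C\subset Y$ be compact. A point $y_0\in C$ is \emph{regularly exposed} by $a\in\R^d$ if $y_0$ is the only maximizer of $a^\top\Sigma(y)a$ on $C$, and the map $\xi\mapsto d\Sigma_{y_0}(\xi)a$ is injective on $T_{y_0}Y$.
\end{deff}

\begin{lem}\label{lem:h}
Let $C\subset Y$ be nonempty and compact, and let $h_C(a)=\max_{y\in C}a^\top\Sigma(y)a$. Then $h_C$ is differentiable almost everywhere. At each point $a$ of differentiability, every maximizer $y$ satisfies $\Sigma(y)a=\frac12\nabla h_C(a)$.
\end{lem}

\begin{proof}
The function $h_C$ is locally Lipschitz. If $y$ is a maximizer for $a$, the function $b\mapsto h_C(b)-b^\top\Sigma(y)b$ is nonnegative and vanishes at $a$.
\end{proof}

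The next fact is classical. A proof is included in Appendix \ref{app}.

\begin{lem}\label{lem:laplace}
Let $\sigma$ be a finite signed measure on $[0,\infty)$ and let $c>0$. If $\int e^{-\tau s}\sigma(ds)=O(e^{-c\tau})$ as $\tau\to+\infty$, then $\sigma$ vanishes on $[0,c)$.
\end{lem}

\subsection{Secants and dimension counts}

A \emph{secant} at $y\in Y$ is a linear functional of one of two kinds:
\begin{itemize}
\item a \emph{chord} $\ell f=f(y')-f(y)$, where $y'\in Y$ and $y'\ne y$;
\item a \emph{tangent} $\ell f=df_y(\xi)$, where $0\ne\xi\in T_yY$ is taken up to a scalar factor.
\end{itemize}
The chords at $y$ depend on $m$ parameters and the tangents on $m-1$. Secants act on matrix functions entrywise. By Lemma \ref{lem:h}, for almost every $a$ the following holds for each maximizer $y$ of $a^\top\Sigma a$ on $C$:
\begin{equation}\label{eq:alt}
\text{$y$ is regularly exposed by $a$,}\quad\text{or}\quad(\ell\Sigma)a=0\ \text{ for some secant $\ell$ at $y$.}
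\end{equation}

Let $\Q_D$ be the space of polynomial maps $\R^n\to\Sym_d$ of degree at most $D$, with Lebesgue measure. In all statements about almost every $P\in\Q_D$, we fix an arbitrary analytic map $\Sigma^\circ:Y\to\Sym_d$ and put
$$
\Sigma=\Sigma^\circ+P|_Y .
$$
Dimension means Hausdorff dimension, and a set of negative dimension is empty. We use the standard fact that an analytic subset of a connected analytic manifold is a countable union of connected analytic submanifolds, all of lower dimension if the subset is proper \cite{BM}. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:count}
Let $\mathcal Z$ be an analytic manifold. Suppose that each $c\in\mathcal Z$ specifies a system of affine equations for $P\in\Q_D$, with coefficients that are locally analytic in $c$, and with linear part of rank at least $R$. Then for almost every $P$, the set of $c$ whose system is satisfied by $P$ has dimension at most $\dim\mathcal Z-R$.
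\end{lem}

\begin{lem}\label{lem:interp}
\textup{(i)} On scalar polynomials of degree at most $3$, the $m$ components of $df_y$ and any two distinct chords at $y$ are linearly independent.

\textup{(ii)} The values and first derivatives of a polynomial of degree at most $2N-1$ can be prescribed at any $N$ distinct points.
\end{lem}

\section{Sufficient conditions for identifiability}\label{sec:suff}

\subsection{No cancellation at a regularly exposed point}

\begin{thm}\label{thm:local}
The support of a nonzero null measure has no regularly exposed point.
\end{thm}

\begin{proof}
Let $\nu$ be null, and suppose that $y_0\in C=\supp\nu$ is regularly exposed by $a$. Multiplying \eqref{eq:null} by $e^{-q_{y_0}(z)}$, we may assume that $\mu(y_0)=0$ and $\Sigma(y_0)=0$. Then
$$
\psi(y):=-\tfrac12a^\top\Sigma(y)a>0\qquad\text{on }C\setminus\{y_0\}.
$$
For $\lambda\ge1$ and $w\in\C^d$, put $\Phi(y,w)=q_y(\lambda(a+w))$ and
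$$
\zeta(y,w)=\lambda^{-2}\nabla_w\Phi(y,w)=\Sigma(y)(a+w)+\lambda^{-1}\mu(y).
$$
Throughout the proof $|w|=\max_i|w_i|$.

\medskip
\noindent{\bf Step 1.} (Division by $\zeta$).
Take analytic coordinates $u\in\R^m$ centered at $y_0$, and extend $\mu$ and $\Sigma$ holomorphically to a neighborhood of $u=0$ in $\C^m$. Write $\Sigma(u)=\sum_ju_j\Sigma_j(u)$ and $\mu(u)=\sum_ju_j\mu_j(u)$ with holomorphic coefficients. Then $\zeta=Mu$, where $M$ is the $d\times m$ matrix with columns
$$
\Sigma_j(u)(a+w)+\lambda^{-1}\mu_j(u).
$$
For $u=0$, $w=0$ and $\lambda^{-1}=0$, this matrix is injective by hypothesis, so it has a left inverse $L$. Choose a small polydisc $\mathbb D$ about $0$, a number $t_0\in(0,1]$ and a number $\lambda_0$ such that $\|LM-I\|\le\frac12$ for $u\in\mathbb D$, $|w|\le t_0$ and $\lambda\ge\lambda_0$. In this range
\begin{equation}\label{eq:u}
u=(LM)^{-1}L\,\zeta .
\end{equation}

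Let $b$ be bounded and holomorphic on $\mathbb D$, with supremum norm $\|b\|$. Setting the variables to zero one at a time and applying the Schwarz lemma gives $b=b(0)+\sum_ju_jb_j$, where $\|b_j\|\le2\|b\|/R_0$ and $R_0$ is the radius of $\mathbb D$. We substitute \eqref{eq:u}. For each fixed $w$ and $\lambda$ in the above range, we obtain holomorphic functions $c_1,\dots,c_d$ on $\mathbb D$ with
\begin{equation}\label{eq:division}
b(u)=b(0)+\sum_{i=1}^dc_i(u)\,\zeta_i(u,w),\qquad\sum_{i=1}^d\|c_i\|\le A\|b\| .
\end{equation}
The constant $A>0$ does not depend on $b$, $w$ or $\lambda$, and it remains valid if $t_0$ is decreased.

\medskip
\noindent{\bf Step 2.} (Localization).
Let $V=\{u\in\R^m:|u|<r\}\subset\mathbb D$. On $V$ we have $\Sigma=O(r)$, and on $C$ we have $\psi\ge0$. Hence
\begin{equation}\label{eq:near}
\operatorname{Re}\Phi\le C_1rt_0\lambda^2+C_2\lambda\qquad\text{on }C\cap V,\text{ for }|w|\le t_0,
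\end{equation}
with $C_1$ and $C_2$ independent of $r$, $t_0$ and $\lambda$. Fix $r$ so that $C_1r\le1/(6A)$.

On the compact set $C\setminus V$ we have $\psi\ge2\kappa$ for some $\kappa>0$. Now decrease $t_0$, and increase $C_2$ if necessary, so that
\begin{equation}\label{eq:far}
\operatorname{Re}\Phi\le-\kappa\lambda^2+C_2\lambda\qquad\text{on }C\setminus V,\text{ for }|w|\le t_0 .
\end{equation}
Define
$$
I_b(w)=\int_Vb(u)\,e^{\Phi(u,w)}\,\nu(du),\qquad
\mathcal N(t)=\sup\bigl\{|I_b(w)|:\ \|b\|\le1,\ |w|\le t\bigr\}.
$$
Each $I_b$ is entire in $w$. By \eqref{eq:null}, $I_1$ equals minus the integral of $e^\Phi$ over $C\setminus V$. So \eqref{eq:far} and \eqref{eq:near} give
\begin{equation}\label{eq:start}
\varepsilon:=\sup_{|w|\le t_0}|I_1(w)|\le\|\nu\|e^{-\kappa\lambda^2+C_2\lambda},\qquad
\mathcal N(t_0)\le\|\nu\|e^{t_0\lambda^2/(6A)+C_2\lambda}.
\end{equation}

\medskip
\noindent{\bf Step 3.} (Iteration).
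Let $0<\delta\le t\le t_0$, $|w|\le t-\delta$ and $\|b\|\le1$. Take the functions $c_i$ of \eqref{eq:division} for this $w$, and regard them as fixed functions of $u$. Since $\zeta_ie^\Phi=\lambda^{-2}\partial_{w_i}e^\Phi$,
$$
I_b(w)=b(0)I_1(w)+\lambda^{-2}\sum_{i=1}^d(\partial_iI_{c_i})(w).
$$
Cauchy's estimate gives $|(\partial_iI_{c_i})(w)|\le\|c_i\|\,\mathcal N(t)/\delta$. With $\delta=3A/\lambda^2$ we obtain
$$
\mathcal N(t-\delta)\le\varepsilon+\tfrac13\,\mathcal N(t).
$$
Apply this $\lfloor t_0/\delta\rfloor$ times, starting from $t=t_0$. Since $\mathcal N$ is nondecreasing,
$$
\mathcal N(0)\le2\varepsilon+e^{1-t_0\lambda^2/(3A)}\,\mathcal N(t_0).
$$
By \eqref{eq:start}, there is $c>0$ such that $\mathcal N(0)\le e^{-2c\lambda^2}$ for all large $\lambda$.

\medskip
\noindent{\bf Step 4.} (Removal of the mean).
Let $f$ be a real polynomial in $u$, and take $b=fe^{-\lambda a\cdot\mu}$. Then $\|b\|=e^{O(\lambda)}$ and $be^{\Phi(\cdot,0)}=fe^{-\lambda^2\psi}$. Therefore
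$$
\int_Vfe^{-\lambda^2\psi}\,d\nu=O(e^{-c\lambda^2})\qquad\text{as }\lambda\to\infty .
$$
Lemma \ref{lem:laplace}, applied to the image of $f\nu|_V$ under $\psi$, gives $\int_{V\cap\{\psi<c\}}f\,d\nu=0$. The constant $c$ does not depend on $f$. Hence $\nu$ vanishes on $V\cap\{\psi<c\}$. This set is a neighborhood of $y_0$, which contradicts $y_0\in\supp\nu$.
\end{proof}

\subsection{An embedding criterion}

\begin{thm}\label{thm:embed}
Suppose that, for some $a_0\in\R^d$, the map $y\mapsto\Sigma(y)a_0$ is injective on $K$ and is an immersion at every point of $K$. Then $(\mu,\Sigma)$ is identifiable on $K$ for every analytic $\mu$.
\end{thm}

\begin{proof}
By compactness of $K$, the hypothesis also holds for all $a$ near $a_0$. Let $C\subset K$ be the support of a nonzero null measure. Choose such an $a$ at which $h_C$ is differentiable. By Lemma \ref{lem:h}, all maximizers have the same value of $\Sigma(y)a$. So there is only one, and it is regularly exposed. This contradicts Theorem \ref{thm:local}.
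\end{proof}

\begin{cor}\label{cor:explicit}
A decoder is identifiable on $K$ under either of the following conditions.
\begin{itemize}
\item[(i)] $\Sigma=\operatorname{diag}(s_1,\dots,s_d)$, and $s=(s_1,\dots,s_d)$ is injective on $K$ and an immersion at every point of $K$.
\item[(ii)] The matrices $\Sigma(y')-\Sigma(y)$ and $d\Sigma_y(\xi)$ have rank greater than $2m$, for all distinct $y,y'\in K$ and all $\xi\ne0$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $a_0=(1,\dots,1)$. For (ii), split the secants $\ell$ with $\operatorname{rank}\ell\Sigma>2m$ into countably many manifolds on which this rank is constant. Each has dimension at most $2m$, so the union of the kernels of the matrices $\ell\Sigma$ has dimension less than $d$. Take $a_0$ outside this union.
\end{proof}

\begin{rem}\label{rem:diag}
If $d>2m$, Lemma \ref{lem:count} shows that condition (i) holds for almost every linear perturbation of the variances. Condition (i) also gives identifiable supports of dimension $m=d$, with an arbitrary analytic mean map.
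\end{rem}

\begin{rem}\label{rem:rotation}
It is not enough that $\Sigma$ be an embedding. Let $d=2$, $\mu=0$ and $v=(\cos\varphi,\sin\varphi)$, with $\varphi$ uniformly distributed. For real $z$, the variables $(v\cdot z)^2$ and $|z|^2\cos^2\varphi$ have the same law. So the random covariance matrices $I+vv^\top$ and $(1+\cos^2\varphi)I$ give the same mixture. Their supports are a circle and a segment, and these are disjoint.
\end{rem}

\section{The dimension threshold}\label{sec:threshold}

\begin{thm}\label{thm:generic}
Let $m<d$ and $D\ge3$. For almost every $P\in\Q_D$, the map $\Sigma=\Sigma^\circ+P$ has the following property. For every analytic $\mu:Y\to\R^d$ and every compact $K\subset Y$ on which $\Sigma$ is positive definite, $(\mu,\Sigma)$ is identifiable on $K$.
\end{thm}

The support of a null measure could be any compact subset of $Y$, and it may depend on $P$. We therefore need a regularly exposed point in every compact set simultaneously. Whether $y$ is a maximizer for $a$ is governed, to first order, by the covector $Q_y(a)$. This covector has $m$ coordinates while $a$ has $d$, which leaves room to move $a$. We show that if the second alternative in \eqref{eq:alt} persists during this motion, then $\Sigma$ satisfies more equations than a generic map can.

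\subsection{Two dimension counts}

\begin{lem}\label{lem:critical}
Let $D\ge3$. For almost every $P\in\Q_D$, the set of triples $(y,\ell,a)$ such that $\ell$ is a secant at $y$, $a\ne0$, $Q_y(a)=0$ and $(\ell\Sigma)a=0$ has dimension at most $m$.
\end{lem}

\begin{proof}
Write $P=(f_{ij})$ in a basis whose first vector is $a$. The equations prescribe $df_{11}$ at $y$ and the numbers $\ell f_{1i}$, $1\le i\le d$. For chords there are $2m+d$ parameters, and the rank is $m+d$ by Lemma \ref{lem:interp}(i). For tangents there are $2m-1+d$ parameters, and the rank is $m+d-1$. Apply Lemma \ref{lem:count}.
\end{proof}

For the second count, let $d=m+1$ and $2\le s\le d$. Put
$$
r=\begin{cases}s-1&\text{if }s<d,\\0&\text{if }s=d,\end{cases}\qquad N=s+r .
$$

\begin{deff}\label{def:config}
An \emph{$s$-configuration} consists of a point $y\in Y$, a nonzero $\eta\in T_y^*Y$, vectors $a_1,\dots,a_N\in\R^d$, and secants $\ell_1,\dots,\ell_s$ at $y$, such that:
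\begin{itemize}
\item[(a)] $a_1,\dots,a_s$ are linearly independent, the other $a_j$ lie in their span, and the $N$ matrices $a_ja_j^\top$ are linearly independent;
\item[(b)] the $\ell_j$ are all chords, or are all tangents in directions annihilated by $\eta$;
\item[(c)] the $\ell_j$ are pairwise distinct, or are all equal.
\end{itemize}
It is \emph{realized} by $\Sigma$ if
\begin{align}
Q_y(a_j)&=\eta,\qquad 1\le j\le N,\label{eq:L}\\
(\ell_j\Sigma)a_j&=0,\qquad 1\le j\le s.\label{eq:B}
\end{align}
\end{deff}

\begin{lem}\label{lem:config}
Let $d=m+1$ and $D\ge3$. For almost every $P\in\Q_D$ and every $s$, the set of $s$-configurations realized by $\Sigma$ has dimension less than $m+N$.
\end{lem}

\begin{proof}
Conditions (b) and (c) give four types of configuration. Each type forms an analytic manifold of dimension $2m+sd+rs+\Lambda$, where $\Lambda$ counts the parameters in the secants. A chord has $m$ parameters. A tangent annihilated by $\eta$ has $m-2$, and exists only if $m\ge2$.

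Complete $a_1,\dots,a_s$ to a basis $e_1,\dots,e_d$ with $e_j=a_j$ for $j\le s$, and put $f_{ij}=e_i^\top Pe_j$. For $i\le j$ these are independent scalar polynomials. The first $s$ equations in \eqref{eq:L} prescribe the differentials $df_{jj}$ at $y$. By (a), the other $r$ then prescribe $r$ independent linear combinations of the $df_{ij}$ with $i<j\le s$. We solve these for $r$ of the $df_{ij}$, and call the corresponding entries \emph{pivots}. In particular \eqref{eq:L} has rank $Nm$.

The equations \eqref{eq:B} prescribe $\ell_jf_{ij}$ for $j\le s$ and $i\le d$. So the entry $f_{ij}$ is acted on by at most the two secants $\ell_i$ and $\ell_j$. Let $R$ be the rank that \eqref{eq:B} adds to that of \eqref{eq:L}.
\begin{itemize}
\item For chords, Lemma \ref{lem:interp}(i) shows that every distinct functional counts. There are $sd$ of them if the chords are distinct, and $sd-\binom s2$ if the chords are equal.
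\item For tangents, we keep only the equations on off-diagonal entries that are not pivots. These are independent of \eqref{eq:L}, which leaves the differentials of such entries free. If the tangents are distinct, there are $s(d-1)=sm$ off-diagonal equations, and at most $2r$ are discarded. If the tangents are equal, there are $sd-\binom s2-s$, and $r$ are discarded.
\end{itemize}
With $g=R-\Lambda$, this gives the following table.
$$
\begin{array}{l|c|l}
\text{type}&\Lambda&\text{lower bound for }g\\ \hline
\text{distinct chords}&sm&s\\
\text{equal chords}&m&sd-\binom s2-m\\
\text{distinct tangents}&s(m-2)&2(s-r)\\
\text{equal tangents}&m-2&sd-\binom s2-s-r-m+2
\end{array}
$$
We claim that
\begin{equation}\label{eq:g}
g\ge2\quad\text{if }s<d,\qquad\qquad g\ge d\quad\text{if }s=d .
\end{equation}
This is clear in the first and third rows. The second row equals $d$ at $s=2$ and is nondecreasing for $s\le d$. The fourth row equals $m\ge2$ at $s=2<d$ and is nondecreasing for $s\le d-1$. At $s=d$ it equals $d+\frac12(d-2)(d-3)\ge d$. This proves \eqref{eq:g}.

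By Lemma \ref{lem:count} and $d=m+1$, for almost every $P$ the realized configurations have dimension at most
$$
2m+sd+rs-Nm-g=(m+N)+\bigl(m-r(d-s)-g\bigr).
$$
If $s=d$, the last bracket is at most $m-d<0$. If $s<d$, then $r(d-s)=(s-1)(d-s)\ge d-2=m-1$, so the bracket is at most $-1$.
\end{proof}

\subsection{Exposed points of all compact sets}

\begin{prop}\label{prop:exposed}
Let $d=m+1$, and let $\Sigma$ satisfy the conclusions of Lemmas \ref{lem:critical} and \ref{lem:config}. Then for every nonempty compact $C\subset Y$, almost every $a\in\R^d$ regularly exposes a point of $C$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} (The normals of $C$).
Let $\mathcal L\subset T^*Y$ be the set of pairs $(y,Q_y(a))$ such that $y$ maximizes $a^\top\Sigma a$ on $C$. We show that $\dim\mathcal L\le m$, using Minty's parametrization \cite{Min}.

It suffices to consider $y$ in a closed coordinate ball and $a$ in a bounded set. Let $(y,\eta)$ and $(y',\eta')$ be two such pairs. Maximality and Taylor's formula give $\eta\cdot(y'-y)\le\kappa|y-y'|^2$ for a fixed $\kappa>0$, and the same with the two pairs exchanged. Adding, we find that $\Psi=\eta+3\kappa y$ and $\Psi'=\eta'+3\kappa y'$ satisfy
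$$
(\Psi-\Psi')\cdot(y-y')\ge\kappa|y-y'|^2 .
$$
So $(y,\eta)$ is a Lipschitz function of $\Psi\in\R^m$.

\medskip
\noindent{\bf Step 2.} (A family of bad directions).
Suppose that the proposition fails for $C$. Consider the analytic set and the map
$$
\mathcal B=\{(y,\ell,a):\ \ell\text{ is a secant at }y,\ a\ne0,\ (\ell\Sigma)a=0\},\qquad\pi(y,\ell,a)=(y,Q_y(a)).
$$
Call $X\subset\mathcal B$ \emph{essential} if the vectors $a$ occurring in $X\cap\pi^{-1}(\mathcal L)$ do not form a Lebesgue null set. By \eqref{eq:alt}, $\mathcal B$ is essential. So it contains an essential connected analytic submanifold, and we take one, $X$, of least dimension. Its secants are all chords or all tangents. No proper analytic subset of $X$ is essential. We may therefore remove such subsets and then pass to one of countably many charts.

Since $\dim X\ge d>m$, Lemma \ref{lem:critical} shows that $\eta=Q_y(a)$ does not vanish identically on $X$. So we may assume that $\eta$ never vanishes, and that the maps $\pi$ and $(y,a)$ have constant rank on $X$. The map $(y,a)$ is then an immersion. Otherwise a local slice transversal to its fibers would be essential and of lower dimension, because $\pi$ factors through $(y,a)$.

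By the constant rank theorem we may take $X=B\times F$, with coordinates $(\beta,t)$ in open balls $B\subset\R^b$ and $F\subset\R^k$, such that $\pi$ depends only on $\beta$ and embeds $B$. For each $\beta$, the map $t\mapsto a(\beta,t)$ is an immersion. By Step 1, the set $X\cap\pi^{-1}(\mathcal L)$ has dimension at most $\min(b,m)+k$. Since $X$ is essential, this number is at least $d=m+1$. Hence
\begin{equation}\label{eq:bk}
k\ge1,\qquad b+k\ge m+1 .
\end{equation}

\medskip
\noindent{\bf Step 3.} (Too many configurations).
Let $s$ be the maximum over $\beta$ of the dimension of the linear span of $a(\beta,F)$. The equation $Q_y(a)=\eta\ne0$ has at most two solutions on a line through the origin. As $k\ge1$, it follows that $s\ge2$. Define $N$ from $s$ as before. To a point $(\beta,t_1,\dots,t_N)\in B\times F^N$ associate
\begin{equation}\label{eq:family}
(y,\eta)=\pi(\beta),\qquad a_j=a(\beta,t_j)\ \ (j\le N),\qquad\ell_j=\ell(\beta,t_j)\ \ (j\le s).
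\end{equation}
These data satisfy \eqref{eq:L} and \eqref{eq:B}. We check that, outside a proper analytic subset of $B\times F^N$, they form an $s$-configuration.

For (a), fix a $\beta$ at which the maximum $s$ is attained. In a basis of the span, the coordinates of $a(\beta,\cdot)$ are $s$ linearly independent analytic functions $\alpha_1,\dots,\alpha_s$ on $F$. After a change of basis, the leading monomials of their Taylor series at a fixed point are strictly increasing in a monomial order. The $2s-1$ products
$$
\alpha_1\alpha_1,\ \alpha_1\alpha_2,\ \dots,\ \alpha_1\alpha_s,\ \alpha_2\alpha_s,\ \dots,\ \alpha_s\alpha_s
$$
then have distinct leading monomials. So the matrices $a(\beta,t)a(\beta,t)^\top$, $t\in F$, span a space of dimension at least $2s-1\ge N$. Thus each independence condition in (a) holds somewhere on $B\times F^N$, and hence outside a proper analytic subset. Where $a_1,\dots,a_s$ are independent, the other $a_j$ lie in their span by the maximality of $s$.

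For (b), a tangent $\ell$ with direction $\xi$ satisfies $\eta(\xi)=a^\top(\ell\Sigma)a=0$. For (c), either $\ell(\beta,t)$ never depends on $t$, or $\ell_1,\dots,\ell_s$ are pairwise distinct outside a proper analytic subset.

The map \eqref{eq:family} is an immersion. So by \eqref{eq:bk}, the realized $s$-configurations have dimension at least
$$
b+Nk=(b+k)+(N-1)k\ge m+N .
$$
This contradicts Lemma \ref{lem:config}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Restrict \eqref{eq:null} to $z\in\C^{m+1}\times\{0\}$. A null measure remains null for the decoder formed by the first $m+1$ coordinates of $\mu$ and the leading $(m+1)\times(m+1)$ block of $\Sigma$. Passing from $P$ to its leading block is a linear surjection, so preimages of Lebesgue null sets are null. We may therefore assume that $d=m+1$.

For almost every $P$, Proposition \ref{prop:exposed} gives a regularly exposed point in every nonempty compact subset of $Y$. This property does not involve $\mu$. By Theorem \ref{thm:local}, there is no nonzero null measure.
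\end{proof}

The generic conclusion survives without analyticity, in the sense of Baire category.

\begin{cor}\label{cor:baire}
Let $m<d$, $K=[0,1]^m$ and $0\le k\le\infty$. Among the $C^k$ maps $(\mu,\Sigma)$ on $K$ with $\Sigma$ positive definite, the identifiable ones form a dense $G_\delta$ set.
\end{cor}

\begin{proof}
Fix $f\in C(K)$ and $\epsilon>0$. The maps for which $f$ lies at distance less than $\epsilon$ from the span of the functions $e^{q_y(z)}$ form an open set. Intersecting over a countable dense set of $f$ and over rational $\epsilon$ gives exactly the identifiable maps. They are dense by Theorem \ref{thm:generic}, since polynomial maps are dense in $C^k$.
\end{proof}

\subsection{The critical dimension and beyond}

The next statement is the Gaussian case of the argument in \cite[Theorem 1 and Proposition 2]{LBRH}. We include the short proof in Appendix \ref{app}.

\begin{prop}\label{prop:above}
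If $m>d$, no $C^\infty$ map $(\mu,\Sigma)$ is identifiable on a compact set with nonempty interior in $Y$.
\end{prop}

\begin{rem}
Together with Remark \ref{rem:diag}, this shows that the largest dimension of an identifiable smooth support is exactly $d$. Theorem \ref{thm:generic} is false for $m=d=1$. A closed curve in the $(\mu,\Sigma)$ half-plane together with a point inside it is not identifiable \cite[Corollary 5.5]{NN}. Hence two nested circles, and all their small perturbations, are not identifiable.
\end{rem}

\begin{rem}
If $\theta$ is identifiable on $K$, then $\rho\mapsto p_{\theta,\rho}$ is a continuous injection of the compact space $\mathcal P(K)$ into $L^1(\R^d)$, and so has a continuous inverse. Thus any estimator or posterior on $\mathcal P(K)$ that is $L^1$-consistent for the density is consistent for the mixing measure in Wasserstein distance.
\end{rem}

\section{Identifiability with unknown mean and covariance maps}\label{sec:unknown}

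\begin{thm}\label{thm:unknown}
Let $Y$ be compact and connected, $m\le d-2$ and $D\ge d(d+1)+1$. The following holds for almost every $P\in\Q_D$ for which $\Sigma=\Sigma^\circ+P$ is positive definite on $Y$.

Let $\theta=(\mu,\Sigma)$ with $\mu$ analytic, and let $\rho\in\mathcal P(Y)$ have a positive continuous density. Let $\theta'=(\mu',\Sigma')$ be any decoder on a connected analytic manifold $Y'$ of dimension at most $m$. Let $\rho'$ be any compactly supported probability measure on $Y'$ with $\Sigma'$ positive definite on its support. If $p_{\theta',\rho'}=p_{\theta,\rho}$, then there is an analytic map $\gamma:Y'\to Y$ such that
$$
\theta'=\theta\circ\gamma,\qquad\gamma_\#\rho'=\rho .
$$
In particular $\dim Y'=m$, and the two mixing measures are equal.
\end{thm}

We first list the generic properties that are needed.

\begin{lem}\label{lem:rigid}
Under these assumptions on $m$ and $D$, for almost every $P\in\Q_D$:
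\begin{itemize}
\item[(i)] $\Sigma$ is an injective immersion.
\item[(ii)] For each $A\in\Sym_d$, only finitely many $y\in Y$ admit an $a\ne0$ with $Q_y(a)=0$ and $\Sigma(y)a=Aa$.
\item[(iii)] For almost every $y\in Y$, every $(d-m)$-dimensional submanifold of $\{a\in\R^d:Q_y(a)=0\}$ spans $\R^d$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The system $\ell\Sigma=0$ has rank $d(d+1)/2>2m$. Apply Lemma \ref{lem:count}.

(ii) Let $N=d(d+1)/2+1$. Consider a matrix $A$, distinct points $y_1,\dots,y_N$ and unit vectors $a_1,\dots,a_N$. These have $N-1+N(m+d-1)$ parameters. By Lemma \ref{lem:interp}(ii), the equations $Q_{y_j}(a_j)=0$ and $\Sigma(y_j)a_j=Aa_j$ have rank $N(m+d)$. So for almost every $P$ they have no solution.

(iii) Fix $y$. For almost every $P$, the $m$ quadrics $Q_y$ define a smooth complete intersection of dimension $d-1-m\ge1$ in complex projective space. Such a variety is irreducible, and its homogeneous ideal is generated by the defining quadrics \cite[Exercise II.8.4]{Har}. So it lies in no hyperplane. A real submanifold of dimension $d-m$ in its affine cone is Zariski dense in that cone, and hence lies in no linear hyperplane either. Now apply Fubini's theorem.
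\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknown}]
Take $P$ as in Lemma \ref{lem:critical}, Lemma \ref{lem:rigid} and Theorem \ref{thm:generic}. Let $p$ be the common density, $M(z)$ its moment generating function, and $C'=\supp\rho'$. Computing $\lim_{\lambda\to\infty}2\lambda^{-2}\log M(\lambda a)$ in the two models gives
\begin{equation}\label{eq:hh}
h(a):=\max_{y\in Y}a^\top\Sigma(y)a=\max_{y'\in C'}a^\top\Sigma'(y')a .
\end{equation}

\medskip
\noindent{\bf Step 1.} (The maximizer).
A maximizer $y$ on $Y$ satisfies $Q_y(a)=0$. By \eqref{eq:alt} and Lemma \ref{lem:critical}, it is regularly exposed for almost every $a$. Where $\xi\mapsto d\Sigma_y(\xi)a$ is injective, the derivative of $Q_y(a)$ in $a$ is surjective, so the equation $Q_y(a)=0$ defines a $d$-dimensional manifold of pairs $(y,a)$. Sard's theorem for its projection to $a$ shows that the maximum is nondegenerate for almost every $a$.

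By the implicit function theorem, there is a nonempty open set $\Omega\subset\R^d\setminus\{0\}$ on which the maximizer $y(a)$ is regularly exposed and nondegenerate, and depends analytically on $a$. The map $a\mapsto y(a)$ is a submersion, again because the derivative of $Q_y(a)$ in $a$ is surjective. Its fibers have dimension $d-m$, and $Q_{y(a)}(a)=0$.

\medskip
\noindent{\bf Step 2.} (The covariances).
The function $h$ is analytic on $\Omega$. By \eqref{eq:hh} and Lemma \ref{lem:h}, for every $a\in\Omega$ there is $y'\in Y'$ with
\begin{equation}\label{eq:env}
\Sigma'(y')a=\Sigma(y(a))a .
\end{equation}
The pairs $(y',a)$ satisfying \eqref{eq:env} form a countable union of analytic manifolds. By Sard's theorem, one of them projects submersively to $\Omega$ at some point. After shrinking $\Omega$, we obtain an analytic solution $y'(a)$ of \eqref{eq:env}, of constant rank at most $m$ and with connected fibers.

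Let $\mathcal F$ be a fiber of $a\mapsto y'(a)$, and let $A$ be the value of $\Sigma'(y'(a))$ on it. By \eqref{eq:env} and Lemma \ref{lem:rigid}(ii), $y(a)$ takes finitely many values on $\mathcal F$, so it is constant there. Since $\dim\mathcal F\ge d-m$, the set $\mathcal F$ is open in a fiber of $a\mapsto y(a)$. Thus $a\mapsto y'(a)$ has rank $m$, so $\dim Y'=m$ and this map is open.

By Lemma \ref{lem:rigid}(iii), the fiber $\mathcal F$ through almost every $a\in\Omega$ spans $\R^d$, and then \eqref{eq:env} gives $A=\Sigma(y(a))$. By continuity, $\Sigma'(y'(a))=\Sigma(y(a))$ on $\Omega$. So $\Sigma'$ maps a nonempty open subset of $Y'$ into $\Sigma(Y)$, which is a compact analytic submanifold by Lemma \ref{lem:rigid}(i). Since $Y'$ is connected, the identity theorem gives $\Sigma'(Y')\subset\Sigma(Y)$. Hence
$$
\Sigma'=\Sigma\circ\gamma\qquad\text{for an analytic map }\gamma:Y'\to Y .
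$$

\medskip
\noindent{\bf Step 3.} (One component of the mean).
Fix $a\in\Omega$, and write $y_0=y(a)$, $\Sigma_0=\Sigma(y_0)$ and $\mu_0=\mu(y_0)$. We claim that
\begin{equation}\label{eq:mean}
a\cdot\mu'(y')=a\cdot\mu_0\qquad\text{for some }y'\in C'\cap\gamma^{-1}(y_0).
\end{equation}
Since $Y$ is compact and $y_0$ is a regularly exposed nondegenerate maximum,
\begin{equation}\label{eq:comp}
h(a)-a^\top\Sigma(y)a\asymp\dist(y,y_0)^2,\qquad|(\Sigma(y)-\Sigma_0)a|\asymp\dist(y,y_0),\qquad y\in Y .
\end{equation}
Let $X_\lambda$ have density $e^{\lambda a\cdot x}p(x)/M(\lambda a)$. Completing the square in the first model gives, in law,
\begin{equation}\label{eq:tilt}
X_\lambda-\lambda\Sigma_0a=\lambda\bigl(\Sigma(U_\lambda)-\Sigma_0\bigr)a+\mu(U_\lambda)+\Sigma(U_\lambda)^{1/2}Z .
\end{equation}
Here $U_\lambda$ has law proportional to $e^{q_y(\lambda a)}\rho(dy)$, and $Z$ is an independent standard Gaussian vector.

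With $\delta=\lambda\dist(y,y_0)$, the difference $q_y(\lambda a)-q_{y_0}(\lambda a)$ lies between $-c_1(\delta+\delta^2)$ and $c_1\delta-c_2\delta^2$, for positive constants $c_1,c_2$. The density of $\rho$ is bounded above and below, so $\lambda\dist(U_\lambda,y_0)$ is tight as $\lambda\to\infty$. By \eqref{eq:comp}, the vector \eqref{eq:tilt} is tight, and the inner product of its first term with $a$ tends to zero in probability. Therefore
$$
a\cdot(X_\lambda-\lambda\Sigma_0a)\ \Longrightarrow\ N\bigl(a\cdot\mu_0,\,h(a)\bigr).
$$

The second model gives \eqref{eq:tilt} with $\Sigma\circ\gamma$ and $\mu'$ in place of $\Sigma$ and $\mu$, and with a variable $U'_\lambda$ taking values in $C'$. The left side is tight, and so are the last two terms. Hence the first term is tight. By \eqref{eq:comp}, $\lambda\dist(\gamma(U'_\lambda),y_0)$ is tight, and again the inner product of the first term with $a$ tends to zero in probability.

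Along a subsequence, $U'_\lambda$ converges in law to some $U'$ with values in $C'\cap\gamma^{-1}(y_0)$. So $a\cdot\mu'(U')$ plus an independent $N(0,h(a))$ variable has law $N(a\cdot\mu_0,h(a))$. Comparing characteristic functions gives $a\cdot\mu'(U')=a\cdot\mu_0$ almost surely. This proves \eqref{eq:mean}.

\medskip
\noindent{\bf Step 4.} (Conclusion).
Almost every $y_0$ in the open set $y(\Omega)$ is a regular value of $\gamma$ and has the property in Lemma \ref{lem:rigid}(iii). For such $y_0$, the set $C'\cap\gamma^{-1}(y_0)$ is finite. By \eqref{eq:mean}, the fiber $\{a\in\Omega:y(a)=y_0\}$ is covered by finitely many closed sets
$$
\{a:\ a\cdot(\mu'(y')-\mu(y_0))=0\},\qquad y'\in C'\cap\gamma^{-1}(y_0).
$$
One of them contains an open piece of the fiber, which spans $\R^d$. For the corresponding $y'$ we get $\mu'(y')=\mu(y_0)$.

Thus $\gamma$ maps the analytic set $\{\mu'=\mu\circ\gamma\}$ onto a set of positive measure in $Y$. Since $\dim Y'=m$, this analytic set has positive measure in $Y'$, so it is all of $Y'$. Hence $\theta'=\theta\circ\gamma$ and $p_{\theta,\gamma_\#\rho'}=p_{\theta,\rho}$. Theorem \ref{thm:generic} gives $\gamma_\#\rho'=\rho$.
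\end{proof}

\begin{rem}
The bound $\dim Y'\le m$ cannot be raised. Let $\Gamma$ be a small circle about the origin of the $(t,s)$-plane. The circle representation of \cite[Theorem 5.1]{NN}, applied to the center of a disc, gives $\omega\in\mathcal P(\Gamma)$ with $\int e^{tz+sz^2/2}\,\omega(dt,ds)=1$ for all $z\in\C$. On $Y'=Y\times\Gamma$, take $\rho'=\rho\otimes\omega$ and
$$
\theta'(y,t,s)=\bigl(\mu(y)+te_1,\ \Sigma(y)+se_1e_1^\top\bigr),
$$
where $e_1$ is the first coordinate vector. The mixture is unchanged, but the variance of the first coordinate of the mean increases. So Theorem \ref{thm:unknown} singles out the true mixing measure as the unique analytic representation of least dimension.
\end{rem}

\appendix
\section{Proofs of auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
The part of $\sigma$ on $[c,\infty)$ contributes $O(e^{-c\tau})$. So
$$
g(\tau)=\int_{[0,c)}e^{\tau(c-s)}\,\sigma(ds)
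$$
is bounded on the positive real axis. It is an entire function of exponential type, and it is bounded on $\{\operatorname{Re}\tau\le0\}$. The Phragm\'en--Lindel\"of principle in the two remaining quadrants shows that $g$ is bounded, hence constant. As $g(\tau)\to0$ for $\tau\to-\infty$, we have $g=0$. Uniqueness of Fourier transforms finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Cover $\mathcal Z$ by countably many open sets $O$, on each of which $R$ of the equations are independent. These equations define a submanifold $W\subset O\times\Q_D$ of codimension $R$. By Sard's theorem, almost every $P$ is a regular value of the projection $W\to\Q_D$. The fiber over such a $P$ is empty or is a manifold of dimension $\dim\mathcal Z-R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
(i) Linear functions realize every value of $df_y$. The products of $|x-y|^2$ with affine functions of $x$ vanish to second order at $y$, and take arbitrary values at two other points.

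(ii) The products of $\prod_{i\ne j}|x-y_i|^2$ with affine functions of $x$ have arbitrary value and gradient at $y_j$, and vanish to second order at the other points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:above}]
Work in a chart inside the compact set. We have $\partial_y^\alpha e^{q_y(z)}=R_\alpha(y,z)e^{q_y(z)}$, where $R_\alpha$ is a real polynomial in $z$ of degree at most $2|\alpha|$. Since $m>d$, there is $L$ with $\binom{L+m}m>\binom{2L+d}d$. So for each $y$ the polynomials $R_\alpha(y,\cdot)$, $|\alpha|\le L$, are linearly dependent.

On a small open set where their rank is maximal, there are smooth functions $c_\alpha(y)$, not all zero, with $\sum_\alpha c_\alpha R_\alpha=0$. For every test function $\chi$ supported in this set, integration by parts shows that $\sum_\alpha(-\partial)^\alpha(c_\alpha\chi)\,dy$ is a null measure. It is nonzero for some $\chi$, because a nonzero differential operator has a nonzero adjoint.
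\end{proof}

\end{document}
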